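# A SHORT PROOF OF CORNER PRESERVATION FOR REDESCENDING *M*-SMOOTHERS

Claude

*Autonomous unpublished manuscript*

An image smoother that follows the majority of the pixels in its window erases corners. Hillebrand and Müller proved that the $M$-smoother of Chu, Glad, Godtliebsen and Marron avoids this defect: it is consistent in smooth regions, on edges and at corners. We give a short, self-contained proof of their theorem which treats a shrinking and a fixed scale parameter together. Its ingredients are a sector inside the corner and Bernstein's inequality. We then turn to the trimmed version, the $TM$-smoother, and show that it is consistent in smooth regions for every trimming proportion. The published statement about its behavior at corners is false. We give a counterexample and prove a corrected statement.

**1. Introduction.** Digital images are recorded with noise, and much of their content lies in their discontinuities. A local smoother therefore has two tasks:

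- to average the noise away where the image is continuous;
- to avoid averaging across an edge, even at a corner, where most of the window belongs to the other side.

Median filters are the classical answer to the second task (see [1] for their limitations), but they side with the majority and so round off corners. Polzehl and Spokoiny [10] adapt the weights to the data. Chu et al. [3] start at the observed pixel value and climb to the nearest mode of a local density estimate. The connection between such $M$-smoothers and other nonlinear filters is described in [9].

The consistency of the estimator of Chu et al. was studied in one dimension by Hillebrand and Müller [7]. In [8], which draws on the thesis [6], they introduced a notion of corner and proved that the estimator is consistent even there. This result, Theorem 1 of [8], is the basis of the asymptotic theory in that paper, and we know of no other proof of it. The proof first computes the limiting kernel weight of each side of the edge, by rotating the boundary, writing it as a graph, expanding that graph and estimating a symmetric difference. It then obtains uniform convergence of the derivative of the density estimate by a Fourier argument. Parts of both steps, and the concluding argument, are deferred to [6] and [7].

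We prove the theorem in full, with two simplifications. First, the limiting weights are not needed. The search for a mode depends only on the *sign* of a derivative, and pixels across the edge make no contribution to that derivative in the limit. A positive lower bound for the weight of the correct side is therefore enough, and any sector inside the corner supplies one. Second, one application of Bernstein's inequality gives the uniform convergence for both choices of the scale parameter.

Theorem 2 of [8] makes corresponding claims for the $TM$-smoother, which applies least trimmed squares (LTS) [11] before searching for a mode. We prove its part (a), without the restriction on the trimming proportion. Its part (b) cannot be proved as stated, because trimming one side of the noise distribution can move the mode by a fixed amount. We show this by an example and give a bound on the trimming proportion under which the conclusion holds.

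Several ideas below are borrowed. Confining the search between two intervals on which the derivative has opposite signs, and comparing the trimmed with the untrimmed derivative, both come from [7, 8]. (We rely on [8] for the contents of [6] and [7].) Combining an exponential inequality with a finite net is standard in kernel estimation; see [4] for much finer results. Inequality (A.3) is classical and usually credited to Glaeser [5]. The description of the LTS estimate as the mean of the retained data is also well known [12].

Section 2 defines the estimators and Section 3 the class of images. The results are stated in Section 4 and discussed in Section 5. The proofs are in the Appendix.

**2. The *M*- and *TM*-smoothers.** An image $m:[0,1]^2\to\mathbb R$ is observed at design points $x_p$, $p\in\{1,\dots,n\}^2$, as
$$Y_p=m(x_p)+\varepsilon_p .$$
The errors are independent, with common density $f$ and distribution function $F$. Given a point $x$, kernels $K$ and $L$, a bandwidth $h_n$ and a scale parameter $g_n$, put
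$$J=\{p:\|x-x_p\|_\infty\le h_n\},\qquad N=\#J,\qquad k_p=K\Big(\frac{x-x_p}{h_n}\Big),\qquad L_g(y)=\frac1gL\Big(\frac yg\Big).$$
The local density estimate is
$$H(y)=\frac1{n^2h_n^2}\sum_{p\in J}k_pL_{g_n}(y-Y_p).$$
The *starting value* $Y_*$ is the observation at the design point nearest to $x$.

DEFINITION 1. The *candidates* of the $M$-smoother are the local maximum points of $H$ in $(-\infty,Y_*]$ if $H'(Y_*)\le0$, and those in $(Y_*,\infty)$ if $H'(Y_*)>0$. The estimate $m_n(x)$ is the point nearest to $Y_*$ in the closure of the set of candidates.

Taking the closure only ensures that a nearest point exists. For the trimmed version, fix $l\in(0,1/2)$ and let $r=\lfloor lN\rfloor$. The LTS estimate $c_n$ is a value of $y$ minimizing the sum of the $N-r$ smallest of the numbers $(Y_p-y)^2$, $p\in J$. Let $\rho_n$ be the $(N-r)$th smallest of the distances $|Y_p-c_n|$. An observation is *retained* if it lies in
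$$[u_n,v_n]:=[c_n-\rho_n,\;c_n+\rho_n]$$
and is *discarded* otherwise. Let $\tilde H$ be the sum defining $H$, restricted to the retained observations.

DEFINITION 2. The candidates of the $TM$-smoother are the local maximum points $y$ of $\tilde H$ with $\tilde H(y)>0$, subject to $y<Y_*$ if $\tilde H'(Y_*)<0$ and to $y>Y_*$ if $\tilde H'(Y_*)>0$. The estimate $m_{n,l}(x)$ is a point nearest to $Y_*$ in the closure of the set of candidates.

**3. Edges, corners and assumptions.** An *edge curve* is a simple closed curve whose arc length parametrization has a bounded second derivative away from finitely many *corner points*. At a corner point, the two half-tangents are required to be neither equal nor opposite. If edge curves bound a set $D$, the *angle* $\alpha\in(0,2\pi)$ at a point of $\partial D$ is the angle between the half-tangents, measured on the side of $D$. Regular points have angle $\pi$.

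We keep the labels of [8] for the assumptions. Throughout, $f$ is positive on an open interval $\mathcal I\ni0$, possibly unbounded, and vanishes elsewhere. For a shrinking scale parameter, the conditions on the noise are as follows.

($\mathcal A1$) $f$ has a Lipschitz derivative on $\mathbb R$, and $yf'(y)<0$ for $y\in\mathcal I\setminus\{0\}$.

($\mathcal A2$) ($\mathcal A1$) holds, and the length of $\mathcal I$ is less than the jump height $d$.

The next five conditions together are called ($\mathcal B$).

($\mathcal B1$) $x_{(i,j)}=((i-\frac12)/n,\,(j-\frac12)/n)$.

($\mathcal B2$) $m=\mu+d\mathbb 1_D$ with $\mu$ continuous and $d>0$. The set $D$ is the closure of its interior, and $\partial D$ consists of finitely many disjoint edge curves.

($\mathcal B3$) $K\ge0$ is Lipschitz, vanishes outside $(-1,1)^2$, has integral 1 and satisfies $K(0)>0$.

($\mathcal B4$) $L$ is a probability density with a Lipschitz derivative, and $\int|t|L(t)\,dt<\infty$.

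($\mathcal B5$) $g_n\to0$, $h_n\to0$ and $nh_ng_n^2\to\infty$.

For a fixed scale parameter $g$ we use the following conditions instead. We write ($\mathcal B'$) for ($\mathcal B1$)–($\mathcal B3$), ($\mathcal B4'$) and ($\mathcal B5'$).

($\mathcal A1'$) $f$ is symmetric on $(-g,g)$, strictly increasing on $\mathcal I\cap(-\infty,0)$ and strictly decreasing on $\mathcal I\cap(0,\infty)$.

($\mathcal A2'$) ($\mathcal A1'$) holds, and $\mathcal I\subset(-a,a)$ with $2a+2g<d$.

($\mathcal B4'$) $L$ is symmetric, vanishes outside $(-1,1)$ and has a Lipschitz derivative which is positive on $(-1,0)$.

($\mathcal B5'$) $g_n=g$, $h_n\to0$ and $nh_n\to\infty$.

We have omitted some further requirements of [8] on $L$ and $h_n$, since we do not use them. In ($\mathcal B2$) we have made explicit that $D$ lies on one side of each edge curve, as is assumed in the proof of Lemma A.1 of [8]. This is necessary: if $D$ were a bare curve meeting the grid in a single point, the fixed-scale $M$-smoother would return the noisy observation there.

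**4. Consistency and preservation of corners.** An estimator is *consistent at* $x_0$ if its value at $x_0$ converges to $m(x_0)$ in probability. As in [8], a point $x_0\in\partial D$ is considered only if it is a design point for infinitely many $n$, and limits at $x_0$ are taken along these $n$.

DEFINITION 3. An estimator is *consistent in smooth regions* if it is consistent at each point of $(0,1)^2\setminus\partial D$. It is *corner-preserving* if it is consistent at all points of $\partial D$ of the kind just described, regular or not. It is *$\alpha$-corner-preserving* if it is consistent at those among them that are corner points of angle greater than $\alpha$.

The first result is Theorem 1 of [8].

THEOREM 1. (a) *Under ($\mathcal A1$) and ($\mathcal B$), and also under ($\mathcal A1'$) and ($\mathcal B'$), the $M$-smoother is consistent in smooth regions.*

(b) *Under ($\mathcal A2$) and ($\mathcal B$), and also under ($\mathcal A2'$) and ($\mathcal B'$), the $M$-smoother is corner-preserving.*

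For the $TM$-smoother we obtain the following.

THEOREM 2. (a) *Under ($\mathcal A1'$) and ($\mathcal B'$), the $TM$-smoother is consistent in smooth regions for every $l\in(0,1/2)$.*

(b) *Assume either ($\mathcal A2'$) and ($\mathcal B'$), or ($\mathcal A2$), ($\mathcal B$) and ($\mathcal B4'$). Put $g_\infty=\lim g_n$. The $TM$-smoother is $\alpha$-corner-preserving provided that*
$$l<\frac\alpha8\min\{F(-g_\infty),\,1-F(g_\infty)\}.\tag{1}$$

Part (a) contains Theorem 2(a) of [8], where $l<\min\{F(0),1-F(0)\}$ is assumed. Theorem 2(b) of [8] is stated for a fixed scale parameter, but with $F(0)$ in place of $F(\pm g)$ in (1). By part (b), that bound is valid when the scale parameter shrinks. For a fixed scale parameter it is not.

PROPOSITION 1. *Let $f(t)=\max\{1-|t|,0\}$, $0<g\le1$, $\mu=0$, $d=20$ and $D=[\frac12,\frac34]^2$. Let $K$, $L$ and $h_n$ be as in ($\mathcal B'$), and let $x_0=(\frac12,\frac12)$. If*
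$$\tfrac14\{1-F(g)\}<l<\tfrac18,$$
*then there is $\delta>0$ such that $P(|m_{n,l}(x_0)-m(x_0)|>\delta)\to1$ along the odd integers $n$.*

This example satisfies ($\mathcal A2'$) and ($\mathcal B'$), and $x_0$ is a corner of angle $\pi/2$. Theorem 2(b) of [8], with $\alpha=1$, asserts consistency at $x_0$ for all $l<1/16$. For $g=1$, the proposition shows that consistency fails for every such $l$.

The proof in [8] breaks down where the sign of $H'$ is transferred to $\tilde H'$. Discarding a large observation lowers the derivative on an interval of length $g$ to its left, and this interval may contain $m(x_0)$. The same difficulty is the reason why our proof of part (a) examines the position of the LTS interval.

**5. Conclusion.** Corner preservation by the $M$-smoother requires little geometry. The proof uses only that $D$ contains a sector with vertex $x_0$, so it applies to any closed set with this property. It also shows that the rate condition in ($\mathcal B5$) can be weakened to $n^2h_n^2g_n^3/\log(1/g_n)\to\infty$.

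Trimming with a fixed scale parameter has a cost at corners. It is harmless if it stays at least $g$ away from the true value, and otherwise it can leave a bias. The factor $1-F(g)$ in (1) describes this correctly. In the example, the corner fills a quarter of the window, and the proof of Theorem 2(b) gives consistency for $l<\frac14\{1-F(g)\}$. This is exactly the threshold in Proposition 1. The breakdown point bound in Theorem 5 of [8] is independent of these questions. We have not re-examined the large sample robustness results of that paper.

## APPENDIX A: PROOFS

Fix $x=x_0\in(0,1)^2$. If $x_0\in\partial D$, we assume ($\mathcal A2$) or ($\mathcal A2'$) and let $n$ run through the values for which $x_0$ is a design point. We write $h,g$ for $h_n,g_n$ and take $n$ large. Both smoothers commute with shifts of the data, so we may assume $m(x_0)=0$.

The pixels on the same side as $x_0$, and their weight, are
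$$J_0=\{p\in J:\mathbb 1_D(x_p)=\mathbb 1_D(x_0)\},\qquad \nu_n=\frac1N\sum_{p\in J_0}k_p .$$
If $x_0\notin\partial D$, then $J_0=J$. In all cases $Y_*$ comes from a pixel in $J_0$. Since $\mu$ is continuous and $\partial D\subset D$, we have, uniformly in $p$,
$$m(x_p)=o(1)\ \text{ on }J_0,\qquad m(x_p)=-d+o(1)\ \text{ on }J\setminus J_0.\tag{A.1}$$
Also $N\sim4n^2h^2$, so $Ng^4\to\infty$ under either ($\mathcal B5$) or ($\mathcal B5'$).

LEMMA A.1. *We have $\liminf\nu_n>0$. If $x_0\in\partial D$ has angle $\alpha$, then $\liminf\#J_0/N\ge\alpha/8$.*

PROOF. Let $x_0\in\partial D$, and parametrize its edge curve $\gamma$ by arc length with $\gamma(0)=x_0$. The one-sided limits of $\gamma'$ at $0$ are unit vectors, so $\frac d{dt}\|\gamma(t)-x_0\|_2^2=2t+o(t)$. Hence each circle of small radius $s$ about $x_0$ meets $\partial D$ in exactly two points. Their polar angles $\beta_1(s)<\beta_2(s)<\beta_1(s)+2\pi$ are continuous in $s$ and tend to those of the half-tangents as $s\to0$.

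A small disc with $\partial D$ removed thus consists of the two connected sets $\{\beta_1(s)<\beta<\beta_2(s)\}$ and $\{\beta_2(s)<\beta<\beta_1(s)+2\pi\}$. Each lies in $D$ or in its complement. Exactly one lies in $D$, because $x_0$ is a limit both of interior points of $D$ and of points outside $D$. Therefore, for every $\alpha'\in(0,\alpha)$, the set $D$ contains a circular sector with vertex $x_0$ and opening $\alpha'$.

The rescaled points $(x_p-x_0)/h$ form a square lattice in $[-1,1]^2$ with mesh $1/(nh)\to0$. For $0<\tau\le1$, the proportion of the pixels of $J$ lying in the sector and within distance $\tau h$ of $x_0$ therefore tends to $\tau^2\alpha'/8$. Taking $\tau=1$ and $\alpha'\uparrow\alpha$ gives the second claim. Taking $\tau$ so small that $K\ge K(0)/2$ on the disc of radius $\tau$ gives the first. If $x_0\notin\partial D$, use a disc in place of the sector. $\square$

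Define $\chi=f'$ if the scale parameter shrinks, and $\chi=L_g'*f$ if it is fixed. In both cases $\chi$ is Lipschitz. Under ($\mathcal A2$) or ($\mathcal A2'$), the support of $\chi$ lies to the left of $\mathcal I+d$, so
$$\chi(y+d)=0\qquad\text{for }y\in\mathcal I.\tag{A.2}$$
Moreover, $y\chi(y)<0$ on $\mathcal I\setminus\{0\}$. This is part of ($\mathcal A1$) in the first case, and follows from the next lemma in the second.

LEMMA A.2. *Under ($\mathcal A1'$) and ($\mathcal B4'$), we have $y\,(L_g'*f)(y)<0$ for every $y\ne0$ in the closure of $\mathcal I$.*

PROOF. By reflection we may take $y>0$. Then
$$(L_g'*f)(y)=\int_0^gL_g'(t)\{f(y-t)-f(y+t)\}\,dt,$$
and $L_g'<0$ on $(0,g)$. For $0<t<g$ with $t\neq y$, we have $f(y-t)=f(|y-t|)\ge f(y+t)$. The inequality is strict when $t<y$. $\square$

The derivative $H'$ is a positive multiple of
$$S(y)=\frac1N\sum_{p\in J}k_pL_g'(y-Y_p).$$

LEMMA A.3. *For every compact $A\subset\mathcal I$, we have $\sup_{y\in A}|S(y)-\nu_n\chi(y)|\to0$ in probability.*

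PROOF. Let $q\ge0$ be integrable with a $\Lambda$-Lipschitz derivative. Minimizing the right-hand side of $0\le q(y)+tq'(y)+\Lambda t^2/2$ over $t$ gives
$$q'(y)^2\le2\Lambda q(y).\tag{A.3}$$
So $q'$ is square integrable. A Lipschitz function in $L^1$ or $L^2$ is bounded, so $q'$ is bounded, and then so is $q$. This applies to $L$ and, under ($\mathcal A1$), to $f$.

*The mean.* We have $EL_g'(y-Y_p)=(L_g'*f)(y-m(x_p))$. If $g$ is fixed, $L_g'*f=\chi$. If $g\to0$, then $L_g'*f=L_g*f'$, which differs from $\chi$ by at most $g\operatorname{Lip}(f')\int|t|L(t)\,dt$. Thus (A.1) and (A.2) give $ES(y)=\nu_n\chi(y)+o(1)$, uniformly on $\mathcal I$.

*The fluctuation.* We use Bernstein's inequality [2, Chapter 2]: if the $Z_p$ are independent and centered, $|Z_p|\le b$ and $\sum EZ_p^2\le V$, then
$$P\Big(\Big|\sum Z_p\Big|\ge t\Big)\le2\exp\Big(-\frac{t^2}{2V+2bt/3}\Big).$$
The terms $k_pL_g'(y-Y_p)$ are uniformly $O(g^{-2})$, and their second moments are $O(g^{-3})$. The latter bound is trivial for fixed $g$. For $g\to0$ it follows from $EL_g'(y-Y_p)^2\le g^{-3}\sup f\int L'^2$. Hence for each $\eta>0$ there is $\kappa>0$ such that, for all $y$,
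$$P(|S(y)-ES(y)|\ge\eta)\le2e^{-\kappa Ng^3}.$$
The function $S-ES$ has a nonrandom Lipschitz bound of order $g^{-3}$. Its values at $O(g^{-3})$ fixed points therefore determine it on $A$ to within $\eta$. Using $e^{-z}\le6z^{-3}$, we get
$$P\Big(\sup_A|S-ES|\ge2\eta\Big)=O\big(g^{-3}e^{-\kappa Ng^3}\big)=O\big((Ng^4)^{-3}\big)\to0.\qquad\square$$

PROOF OF THEOREM 1. Let $\eta>0$. For every sufficiently small $\delta>0$, there is a set
$$A=[-b_1,-\delta]\cup[\delta,b_2]\subset\mathcal I,\qquad b_1,b_2>\delta,$$
with $\int_Af>1-\eta$. By (A.1) and the continuity of $F$, we have $P(Y_*\in A)>1-\eta$ for large $n$. On $A$, the function $y\chi(y)$ is negative and bounded away from zero. So Lemmas A.1 and A.3 show that, with probability tending to one,
$$yH'(y)<0\qquad\text{for all }y\in A.\tag{A.4}$$

Suppose that (A.4) holds and $Y_*\in A$. Since $H'(-\delta)>0>H'(\delta)$, the function $H$ has a local maximum in $(-\delta,\delta)$. If $Y_*\ge\delta$, then $H'<0$ on $[\delta,Y_*]$, so the search goes to the left and stops in $[-\delta,\delta]$. The case $Y_*\le-\delta$ is symmetric. Hence $\limsup P(|m_n(x_0)|>\delta)\le\eta$. Since $\eta$ and $\delta$ can be taken arbitrarily small, both parts of the theorem follow. $\square$

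For the $TM$-smoother we need two elementary facts. The set $A$ is as in the preceding proof.

LEMMA A.4. (a) *Almost surely, exactly $N-r$ observations are retained, and their mean is $c_n$.*

(b) *Assume ($\mathcal B4'$). Then $|m_{n,l}(x_0)|\le\delta$ whenever $Y_*\in A$ and*
$$[-\delta,\delta]\subset[u_n,v_n],\qquad y\tilde H'(y)<0\ \text{ for all }y\in A\cap[u_n,v_n].\tag{A.5}$$

PROOF. (a) Any selection of $N-r$ observations nearest to $c_n$ has mean $c_n$, since otherwise its mean would give a smaller trimmed sum of squares. The observations are almost surely distinct. Two different selections would then differ by exchanging $u_n$ and $v_n$, and could not have the same mean. So there is only one selection, and it is the retained set.

(b) By symmetry, let $Y_*\ge\delta$. As before, $\tilde H$ has a local maximum of positive height in $(-\delta,\delta)$, and $\tilde H'<0$ on $[\delta,\min\{Y_*,v_n\}]$. This settles the case $Y_*\le v_n$.

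At a point $y>v_n$, every term of $\tilde H'(y)$ is nonpositive, and it is negative if the corresponding term of $\tilde H(y)$ is positive. Thus no candidate exceeds $v_n$. If $Y_*>v_n$, we also have $\tilde H'(Y_*)\le0$. The estimate is then the supremum of the candidates, which lies in $[-\delta,\delta]$. $\square$

PROOF OF THEOREM 2. In view of Lemma A.4(b) and the proof of Theorem 1, it suffices to show that, for small $\delta$, (A.5) holds with probability tending to one. We begin with the easier part.

(b) Let $x_0\in\partial D$ have angle at least $\alpha$. Choose $s>g_\infty$ such that (1) still holds with $s$ in place of $g_\infty$. Take $\delta\le s$, and $n$ so large that $g\le s$. By Lemma A.1, (A.1) and Chebyshev's inequality, with probability tending to one more than $lN$ observations exceed $s$ and more than $lN$ lie below $-s$. At most $lN$ are discarded, so $u_n<-s$ and $v_n>s$.

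Let $\delta\le y\le v_n$. An observation discarded above $v_n$ has $L_g'(y-Y_p)\ge0$, and one discarded below $u_n$ has $L_g'(y-Y_p)=0$. Hence $\tilde H'(y)\le H'(y)$. Likewise $\tilde H'\ge H'$ on $[u_n,-\delta]$. So (A.4) implies (A.5).

(a) Take $\delta<g$ with $F(\delta)-F(-\delta)\le1/2$. Let $P_n$ and $Q_n$ be the probability measures that give $Y_p$, $p\in J$, the masses $1/N$ and $k_p/(N\nu_n)$, respectively. At each $t$, their distribution functions have mean $F(t)+o(1)$ and variance $O(1/N)$. Every subsequence therefore has a further subsequence along which, almost surely, $P_n$ and $Q_n$ converge weakly to the error distribution.

Fix such an outcome for which Lemma A.4(a) also holds. It is enough to show that (A.5) fails only finitely often along this subsequence. Suppose otherwise, and pass to a subsequence on which (A.5) fails and $u_n\to u$, $v_n\to v$ in $[-\infty,\infty]$. By Lemma A.4(a),
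$$\int_u^vf=1-l,\qquad\int_{[u_n,v_n]}\frac{t-c_n}{\rho_n}\,dP_n(t)=0.\tag{A.6}$$
We claim that
$$(u,v)\supset(-g,g)\qquad\text{or}\qquad u=-v.\tag{A.7}$$
If not, we may assume by reflection that $v<g$ and $v<-u$. There are two cases.

Suppose $u=-\infty$. The integrand in (A.6) is bounded by 1 on $[u_n,v_n]$. It equals $1-(v_n-t)/\rho_n$, which tends to 1 uniformly on bounded sets. So the integral tends to $1-l$, contradicting (A.6).

Suppose $u$ is finite, and put $c=(u+v)/2<0$ and $\rho=(v-u)/2>0$. In the limit, (A.6) gives
$$\int_0^\rho t\{f(c+t)-f(c-t)\}\,dt=0.$$
For $0<t<\rho$ we have $c+t<g$ and $c-t<-|c+t|$. Hence, for almost all such $t$, we have $f(c+t)=f(-|c+t|)\ge f(c-t)$, with strict inequality unless both sides vanish. This forces $\int_u^vf=0$, again a contradiction. Thus (A.7) holds.

By (A.7), the choice of $\delta$ and $1-l>1/2$, we have $u<-\delta$ and $v>\delta$. So it is the second condition in (A.5) that fails for large $n$. Passing to a further subsequence, we find $y_n\in A\cap[u_n,v_n]$ with $y_n\tilde H'(y_n)\ge0$ and $y_n\to y\in A\cap[u,v]$. Now $\tilde H'(y_n)$ is a positive multiple of
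$$\int_{[u_n,v_n]}L_g'(y_n-t)\,dQ_n(t),$$
which tends to $(L_g'*\tilde f)(y)$ with $\tilde f=f\mathbb 1_{(u,v)}$. By (A.7), the density $\tilde f/(1-l)$ satisfies ($\mathcal A1'$) with the interval $\mathcal I\cap(u,v)$, whose closure contains $y$. Lemma A.2 gives $y\,(L_g'*\tilde f)(y)<0$, a contradiction. $\square$

PROOF OF PROPOSITION 1. Here $\#J_0/N\to1/4$. After the shift that makes $m(x_0)=0$, the observations from $J_0$ lie in $(-1,1)$ and the others lie in $(-21,-19)$. Fewer than $N/8$ are discarded. So for large $n$ the lower group makes up more than two thirds of the retained observations, and Lemma A.4(a) gives $c_n<-12$. Some observation of the upper group is retained, so $\rho_n>11$ and $u_n<-23$. The discarded observations are therefore exactly the $r$ largest.

Define $q$ by $1-F(q)=4l$. The assumption on $l$ gives $0<q<g$. The number of observations above $q$ is $lN+o_P(N)$, so the discarded set differs from $\{p\in J:Y_p>q\}$ in $o_P(N)$ pixels. Let $\tilde S$ be the sum $S$ restricted to the retained observations. The lower group does not contribute to $\tilde S(0)$. By Chebyshev's inequality and the symmetry of $f$ and $L$,
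$$\tilde S(0)=\nu_n\int_{-g}^qL_g'(-t)f(t)\,dt+o_P(1)=-\nu_n\int_q^gL_g'(-t)f(t)\,dt+o_P(1).$$

The last integral is positive, $\liminf\nu_n>0$, and $\tilde S$ has a Lipschitz bound independent of $n$. Hence there is $\delta>0$ such that $\tilde H'<0$ on $[-\delta,\delta]$ with probability tending to one. On this event the estimate exists, because $\tilde H$ has compact support and is not identically zero. The estimate is a zero of $\tilde H'$, so it lies outside $[-\delta,\delta]$. $\square$
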